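\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\CP}{\mathbb P}
\newcommand{\ind}{\mathbf 1}

\begin{document}
\title{Symbol lengths of real function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a formally real function field in $n$ variables over $\R$ or $\Q$.
We prove that in all degrees above the virtual cohomological dimension, the symbol length of the mod two Galois cohomology of $K$ is $2^n/n$, up to a bounded factor.
\end{abstract}

\maketitle

\section{Introduction}

A basic problem in Galois cohomology asks how many symbols are needed to write a given class.
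If $K$ is a field of characteristic zero, then Voevodsky's theorem \cite{Voe} shows that $H^d(K,\Z/2)$ is generated by the symbols $(a_1,\dots,a_d)$ with $a_i\in K^\ast$.
The complexity of this presentation is measured by the symbol length
$$
\lambda_d(K):=\inf\{L\mid \text{every class in $H^d(K,\Z/2)$ is a sum of $L$ symbols}\}.
$$
For function fields, one would like to know how $\lambda_d(K)$ grows with the transcendence degree.

For function fields over algebraically closed fields, Matzri \cite{Mat} gave explicit bounds in degree two, at every prime.
The relation between symbol lengths and the $u$-invariant was studied by Kahn \cite{Kah}, and finiteness theorems in higher degrees are due to Saltman \cite{Sal} and Krashen \cite{Kra}.
Becher and Hoffmann \cite{BH} obtained bounds in terms of the number of square classes.

If $K$ is formally real, then $H^d(K,\Z/2)$ is nonzero for every $d$, and in large degrees the problem belongs to real algebraic geometry.
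Classes correspond to constructible sets of orderings, and symbols correspond to basic sets, that is, to sets defined by simultaneous strict inequalities.
Br\"ocker showed that on a function field in $n$ variables, every constructible set is determined by the signs of $O(4^n)$ functions, see \cite{Bro,ABR,Mar}.
This yields a doubly exponential upper bound for the symbol length in large degrees.
In the other direction, counting the subsets of a single fan of $2^n$ orderings gives a lower bound of order $2^n/n^2$.

\subsection{Main result}
To our knowledge, the order of growth of these symbol lengths has not been determined before.
We show that it is $2^n/n$.

\begin{theorem}\label{thm:main:intro}
Let $k=\R$ or $k=\Q$, and let $K$ be a formally real finitely generated extension of $k$ of transcendence degree $n\geq 1$.
Let $d\geq n+1$ if $k=\R$, and $d\geq n+3$ if $k=\Q$.
Then
$$
\frac12\cdot\frac{2^n}{n}\ \leq\ \lambda_d(K)\ \leq\ 120\cdot\frac{2^n}{n}.
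$$
\end{theorem}

The theorem applies for instance to $\R(x_1,\dots,x_n)$ and to $\Q(x_1,\dots,x_n)$.
By \cite{Voe}, it is also a statement about Milnor $K$-theory modulo two.

We do not determine the optimal constants.
In smaller degrees we obtain only a lower bound, see Proposition \ref{prop:lower}.
Our upper bound uses polynomial approximation, and so it does not cover non-archimedean real closed ground fields.

\subsection{Semialgebraic sets}
By the theorem of Br\"ocker and Scheiderer \cite{Bro,Sch1}, a basic open subset of a real algebraic set of dimension $n\geq1$ can be defined by $n$ inequalities.
Our result determines how many such sets are needed to produce an arbitrary semialgebraic set modulo two.

\begin{corollary}\label{cor:semialgebraic}
There is an absolute constant $C$ with the following property.
If $V$ is a real algebraic set of dimension $n\geq 1$, then every semialgebraic subset of $V$ is the symmetric difference of at most $C\cdot 2^n/n$ basic open subsets of $V$.
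Moreover, $V$ has a semialgebraic subset for which at least $2^{n-1}/n$ basic open subsets are needed.
\end{corollary}

The bound depends neither on the number nor on the degrees of the polynomials that define the set.
It may be compared with the theorem of Shannon and Lupanov \cite{Sha,Lup} that the maximal circuit complexity of a Boolean function in $n$ variables is of order $2^n/n$.

\subsection{Method}
As in earlier work on basic sets, see e.g.\ \cite{ABV}, we pass to a model on which the boundary of our set lies in a normal crossing divisor.
Near each real point, the set is then a Boolean function of the signs of $n$ local equations, and we would like to decompose these functions and to glue the results.

The difficulty is that the number of local pictures is unbounded, and that a basic set behaves rigidly along a subvariety: if a divisor bounds it somewhere, then that divisor cannot cross it anywhere else.
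So the choice of the local equations that occur in a basic set has to be made once and for all.
Only the signs imposed on them may vary from point to point.
A basic set thus carries about $n$ bits of local information, while a Boolean function carries about $2^n$ bits.
This gives the lower bound, by a counting argument of Shannon's type which is applied to many fans along one curve.

For the upper bound, we show that varying the signs is enough.
In Section \ref{sec:cube}, we construct a list of $O(2^n/n)$ faces of the cube $\F_2^n$ such that every Boolean function is obtained by translating or omitting each face and adding the results.
The list comes from the asymmetric covering codes of Cooper, Ellis and Kahng \cite{CEK}.
Gluing requires $n+1$ such lists, one for each dimension in a triangulation, and this would cost the factor $n$ that we have gained.
We avoid that loss by using that only $n-r$ of the local equations vanish near an $r$-simplex, which allows us to let the lengths of the lists decay geometrically.

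\section{Preliminaries}

\subsection{Conventions}
Throughout, $k$ denotes $\R$ or $\Q$.
A variety is an integral separated scheme of finite type over $k$.
Smooth divisors may be empty or disconnected.
We put $[n]:=\{1,\dots,n\}$.
Characteristic functions $\ind_S$ take values in $\F_2$.
For a nonzero element $a$ of an ordered field, we put $\epsilon(a):=0\in\F_2$ if $a>0$, and $\epsilon(a):=1$ if $a<0$.

\subsection{Orderings}
Let $K$ be a formally real field and let $X_K$ be its space of orderings.
Each $a\in K^\ast$ defines a function $\epsilon(a):X_K\to\F_2$.
A subset of $X_K$ is basic if it is of the form $\{a_1>0,\dots,a_r>0\}$ with $a_i\in K^\ast$.
This includes the empty set.
A subset is constructible if it is a finite union of basic sets, or equivalently, if it is open and closed.
For a constructible set $S$, we let $\ell(S)$ be the least integer $L$ such that
$$
\ind_S=\ind_{W_1}+\dots+\ind_{W_L}
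$$
for some basic sets $W_1,\dots,W_L$.

We will use the following form of the Artin--Lang theorem, see \cite[Chapters 4 and 7]{BCR}.

\begin{theorem}\label{thm:AL}
Let $U$ be a smooth variety over $k$ and let $a_1,\dots,a_r$ be invertible regular functions on $U$.
Then $k(U)$ has an ordering for which all $a_i$ are positive if and only if there is a point of $U(\R)$ at which all $a_i$ are positive.
\end{theorem}

In particular, a Boolean identity between the signs of $a_1,\dots,a_r$ holds on $X_{k(U)}$ if and only if it holds on $U(\R)$.

\subsection{Galois cohomology and Pfister forms}
Restriction to the real closures of $K$ defines a homomorphism
$$
h_d:H^d(K,\Z/2)\longrightarrow C(X_K,\F_2),\qquad (a_1,\dots,a_d)\longmapsto \epsilon(a_1)\cdots\epsilon(a_d),
$$
to the group of continuous functions.
It maps symbols to characteristic functions of basic sets.
By a theorem of Arason \cite{Ara}, see also \cite[\S 7]{Sch2}, the maps $h_d$ identify $C(X_K,\F_2)$ with the direct limit of the groups $H^d(K,\Z/2)$ under cup product with $(-1)$.
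The following consequence is well known.

\begin{lemma}\label{lem:stable}
Let $K$ be a formally real field such that $K(\sqrt{-1})$ has cohomological $2$-dimension at most $c$, where $c\geq1$.
Then for all $d>c$,
$$
\lambda_d(K)=\sup\{\ell(S)\mid S\subset X_K\ \text{constructible}\}.
$$
\end{lemma}

\begin{proof}
By the long exact sequence of the quadratic extension $K(\sqrt{-1})/K$, cup product with $(-1)$ is an isomorphism $H^d(K,\Z/2)\to H^{d+1}(K,\Z/2)$ for $d>c$.
Hence $h_d$ is bijective for $d>c$.
It remains to see that every basic set is the image of a single symbol.
Since we may add the inequality $1>0$ at will, it suffices to show that a set $W=\{a_0>0,\dots,a_c>0\}$ can be defined by $c$ inequalities.

We may assume that $W$ is not empty.
Note that $W$ is the set of orderings at which the Pfister form $\pi=\langle1,a_0\rangle\otimes\dots\otimes\langle1,a_c\rangle$ is positive definite, and so $\pi$ is anisotropic.
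The symbol of $\pi$ vanishes over $K(\sqrt{-1})$.
By \cite{EL,Voe}, $\pi$ becomes isotropic over that field.
It therefore contains a multiple of $\langle1,1\rangle$, see \cite[Theorem VII.3.1]{Lam}.
As every nonzero value of $\pi$ is a similarity factor, $\pi$ contains $\langle1,1\rangle$ itself.
The pure subform theorem \cite[Theorem X.1.5]{Lam} then gives
$$
\pi\cong\langle1,1\rangle\otimes\langle1,b_1\rangle\otimes\dots\otimes\langle1,b_c\rangle
$$
for some $b_i\in K^\ast$.
Hence $W=\{b_1>0,\dots,b_c>0\}$.
\end{proof}

\subsection{Normal crossing divisors}
The next lemma is the usual barycentric subdivision of a normal crossing divisor.

\begin{lemma}\label{lem:model}
Let $K/k$ be finitely generated of transcendence degree $n\geq1$ and let $a_1,\dots,a_q\in K^\ast$.
Then $K$ has a smooth projective model $V$ with a simple normal crossing divisor $D=D_1+\dots+D_n$, such that each $D_j$ is smooth and all $a_i$ are invertible on $V\setminus D$.
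\end{lemma}

\begin{proof}
By Hironaka's theorem, there is a smooth projective model with a simple normal crossing divisor $D$ which contains the zeros and poles of the $a_i$.
Suppose that $D=E+D_{i+1}+\dots+D_n$, where the $D_j$ are smooth and no $i+1$ components of $E$ have a common point.
This holds for $i=n$.
If $i\geq2$, then the intersections of $i$ distinct components of $E$ are smooth and pairwise disjoint.
We blow up their union, call the exceptional divisor $D_i$, and replace $E$ and $D_{i+1},\dots,D_n$ by their strict transforms.
The reduced preimage of $D$ has simple normal crossings, the $D_j$ are smooth, and no $i$ components of $E$ meet.
When we reach $i=1$, the divisor $D_1:=E$ is smooth.
\end{proof}

\section{Functions on a cube}\label{sec:cube}

For $J\subset[m]$, a $J$-face of $\F_2^m$ is a subset obtained by prescribing the values of the coordinates $x_j$ with $j\in J$.
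Its codimension is $|J|$.
The characteristic functions of the $J$-faces are the polynomials
\begin{align}\label{eq:face}
\prod_{j\in J}(x_j+c_j),\qquad c_j\in\F_2.
\end{align}
Let $(J_1,\dots,J_L)$ be a list of subsets of $[m]$, possibly with repetitions.
We say that it is universal on a subset $\Phi\subset\F_2^m$, if every function $\Phi\to\F_2$ is the restriction of a sum $\ind_{Z_1}+\dots+\ind_{Z_L}$, where each $Z_i$ is either empty or a $J_i$-face.

We say that a family $\mathcal T$ of sets covers a set $I$, if $I=T\setminus\{j\}$ for some $T\in\mathcal T$ and some $j\in T$.
Let $\kappa(m)-1$ be the least size of a family of subsets of $[m]$ which covers all proper subsets of $[m]$.
The following lemma and its proof are a variant of a result of Cooper, Ellis and Kahng \cite{CEK}.

\begin{lemma}\label{lem:cover}
We have $\kappa(m)\leq 12\cdot2^m/m$ for all $m\geq1$.
\end{lemma}

\begin{proof}
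Covering each proper subset separately shows $\kappa(m)\leq2^m$, which settles the cases $m\leq12$.
Let $m\geq13$ and write $[m]=A_1\sqcup A_2$, where $A_1$ has $m_1=\lceil m/2\rceil$ and $A_2$ has $m_2=\lfloor m/2\rfloor$ elements.
Fix a family $\mathcal T_2$ of $\kappa(m_2)-1$ subsets of $A_2$ which covers the proper subsets of $A_2$.

Let $\mathcal S$ be any family of subsets of $A_1$, and let $\mathcal U$ be the family of subsets of $A_1$ that it does not cover.
Note that $A_1\in\mathcal U$.
Consider the following sets:
\begin{itemize}
\item all $T\cup I_2$ with $T\in\mathcal S$ and $I_2\subset A_2$;
\item all $I_1\cup T$ with $I_1\in\mathcal U$ and $T\in\mathcal T_2$;
\item for each $I_1\in\mathcal U\setminus\{A_1\}$, one set which covers $I_1\cup A_2$.
\end{itemize}
Together they cover all proper subsets of $[m]$.
Hence,
$$
\kappa(m)\leq|\mathcal S|\cdot2^{m_2}+|\mathcal U|\cdot\kappa(m_2).
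$$
We now put each subset of $A_1$ into $\mathcal S$ independently with probability $p=4/m_1$.
The expected size of $\mathcal S$ is $p\,2^{m_1}$, and that of $\mathcal U$ is
$$
\sum_{I\subset A_1}(1-p)^{m_1-|I|}=(2-p)^{m_1}\leq e^{-2}\,2^{m_1}.
$$
Since $m/m_2\leq13/6$, taking expectations and using induction gives
$$
\frac{\kappa(m)}{2^m}\leq\frac4{m_1}+\frac{12e^{-2}}{m_2}\leq\frac{8+26e^{-2}}{m}<\frac{12}m .
$$
This proves the lemma.
\end{proof}

\begin{lemma}\label{lem:universal}
For all $m\geq1$, there is a list of length at most $12\cdot2^m/m$ which is universal on $\F_2^m$.
\end{lemma}

\begin{proof}
Let $\mathcal T$ be a family of size $\kappa(m)-1$ which covers the proper subsets of $[m]$.
Our list consists of the members of $\mathcal T$ and one additional copy of $[m]$.
It has the required length by Lemma \ref{lem:cover}.

Every function $\varphi:\F_2^m\to\F_2$ is uniquely a linear combination of the monomials $x_I=\prod_{j\in I}x_j$.
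By (\ref{eq:face}), it suffices to find $b\in\F_2$ and $c_{T,j}\in\F_2$ with
\begin{align}\label{eq:triangular}
\varphi=b\cdot x_{[m]}+\sum_{T\in\mathcal T}\ \prod_{j\in T}(x_j+c_{T,j}).
\end{align}
The coefficient of $x_{[m]}$ on the right does not depend on the $c_{T,j}$, and we choose $b$ such that it is correct.
For a proper subset $I\subset[m]$, the coefficient of $x_I$ on the right is
\begin{align}\label{eq:coefficient}
\sum_{T\in\mathcal T,\ T\supset I}\ \ \prod_{j\in T\setminus I}c_{T,j}.
\end{align}
For $e=m-1,\dots,0$ in turn, we choose the $c_{T,j}$ with $|T|=e+1$ such that (\ref{eq:coefficient}) is correct for all $I$ of size $e$.
To see that this is possible, note that the terms in (\ref{eq:coefficient}) with $|T|\geq e+2$ have been fixed before, and that a term with $T=I$ is equal to one.
The remaining terms are the unknowns $c_{T,j}$ with $T\setminus\{j\}=I$.
There is at least one of them, because $\mathcal T$ covers $I$, and different sets $I$ of size $e$ involve different unknowns.
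Finally, the choices made at this step do not affect monomials of degree greater than $e$.
This solves (\ref{eq:triangular}).
\end{proof}

We also need shorter lists which are universal on all faces of a given codimension at the same time.

\begin{proposition}\label{prop:lists}
Let $n\geq1$.
For $0\leq r\leq n$, there are lists $(J_{r,1},\dots,J_{r,L_r})$ of subsets of $[n]$, such that the $r$-th list is universal on every face of $\F_2^n$ of codimension $r$, and
$$
L_0+L_1+\dots+L_n\leq120\cdot2^n/n.
$$
\end{proposition}

\begin{proof}
If $n=1$, then we take two copies of $\{1\}$ for each list.
Let $n\geq2$.
For $r=0$, Lemma \ref{lem:universal} gives a list with $L_0\leq12\cdot2^n/n$.

Let $r\geq1$ and put $\rho:=\lceil r/2\rceil$.
We divide $[n]$ into two halves of sizes $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$.
Let $A$ be one of them and let $A'$ be the other, and suppose that $|A'|\geq\rho$.
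We take a list of subsets of $A$ as in Lemma \ref{lem:universal}, replace each member $J$ by $J\cup A'$, and repeat the resulting list $2^{|A'|-\rho}$ times.
This gives a list $\mathcal L_A$ of length at most $12\cdot2^{n-\rho}/|A|$.

Each of the repetitions can produce an arbitrary function that is supported on a single fibre of the projection $\F_2^n\to\F_2^{A'}$, and we are free to choose that fibre.
Hence $\mathcal L_A$ is universal on every set which meets at most $2^{|A'|-\rho}$ fibres.
In particular, it is universal on every $T$-face with $|T\cap A'|\geq\rho$.
If $|T|=r$, then this inequality holds for one of the two choices of $A$.
So the concatenation of the (at most two) lists $\mathcal L_A$ is universal on all faces of codimension $r$.
Its length satisfies
$$
L_r\leq12\cdot2^{n-\rho}\left(\frac1{\lfloor n/2\rfloor}+\frac1{\lceil n/2\rceil}\right)\leq54\cdot\frac{2^{n-\rho}}n .
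$$
Since $\sum_{r\geq1}2^{-\lceil r/2\rceil}=2$, the total length is at most $(12+108)\cdot2^n/n$.
\end{proof}

\section{An upper bound}\label{sec:upper}

Let $V$ be a smooth projective variety of dimension $n\geq1$ over $k$ with $M:=V(\R)\neq\emptyset$, and let $D=D_1+\dots+D_n$ be a simple normal crossing divisor such that each $D_j$ is smooth.
Choose an embedding $V\subset\CP^N$.
The complement of $\{\sum x_i^2=0\}$ in $V$ is an affine open subset which contains all real points.
Let $R$ be its coordinate ring and let $\mathfrak a_j\subset R$ be the ideal of $D_j$.
We say that $g\in\mathfrak a_j$ is an equation of $D_j$ on a subset $B\subset M$, if it generates $\mathfrak a_j$ on a Zariski open subset whose real points contain $B$.

Since $M$ is compact, the Weierstrass approximation theorem shows that every continuous function on $M$ is a uniform limit of elements of $R$.
In particular, for any two disjoint compact subsets of $M$, there is a nonzero element of $R$ which is positive on the first and negative on the second.
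A subset of $M$ is called basic if it is defined by finitely many inequalities $f>0$ with $f\in R\setminus\{0\}$.

\begin{lemma}\label{lem:glue}
Let $B_1,\dots,B_q\subset M$ be disjoint nonempty compact sets, and let $g_{a,j}$ be an equation of $D_j$ on $B_a$.
Consider the maps
$$
s_a:=(\epsilon(g_{a,1}),\dots,\epsilon(g_{a,n})):B_a\setminus D(\R)\longrightarrow\F_2^n .
$$
Let $J\subset[n]$, and for each $a$, let $Z_a\subset\F_2^n$ be empty or a $J$-face.
Then there is a basic set $W\subset M$ such that
$$
W\cap(B_a\setminus D(\R))=s_a^{-1}(Z_a)\qquad\text{for all $a$.}
$$
\end{lemma}

\begin{proof}
If $Z_a\neq\emptyset$, then we write $Z_a=\{x_j=c_{a,j}\text{ for }j\in J\}$.
Otherwise we put $c_{a,j}:=0$.
Choose $u_a\in R$ close to $1$ on $B_a$ and close to $0$ on $B_b$ for all $b\neq a$.
For $j\in J$, put
$$
f_j:=\sum_{a=1}^q(-1)^{c_{a,j}}\,u_a\,g_{a,j}.
$$
Since $g_{b,j}\in\mathfrak a_j$, the quotient $g_{b,j}/g_{a,j}$ is regular at every point of $B_a$, and so it is bounded there.
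If the approximations are good enough, it follows that $f_j/g_{a,j}$ has constant sign $(-1)^{c_{a,j}}$ on $B_a$.
In particular, $f_j\neq0$, and $f_j$ is positive at a point of $B_a\setminus D(\R)$ if and only if $\epsilon(g_{a,j})=c_{a,j}$ at that point.

Let $f_0\in R\setminus\{0\}$ be positive on those $B_a$ with $Z_a\neq\emptyset$ and negative on the others.
Then $W:=\{f_0>0\}\cap\bigcap_{j\in J}\{f_j>0\}$ has the required property.
\end{proof}

\begin{proposition}\label{prop:upper}
Let $K/k$ be a formally real finitely generated extension of transcendence degree $n\geq1$.
Then every constructible set $S\subset X_K$ satisfies
$$
\ell(S)\leq120\cdot2^n/n .
$$
\end{proposition}

\begin{proof}
Write $\ind_S=\Theta(\epsilon(a_1),\dots,\epsilon(a_q))$ with $a_i\in K^\ast$ and $\Theta:\F_2^q\to\F_2$.
We choose $V$ and $D$ as in Lemma \ref{lem:model}.
By Theorem \ref{thm:AL}, $M=V(\R)$ is not empty, and we use the notation introduced above.
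The formula for $\ind_S$ defines a function
$$
\theta:M\setminus D(\R)\longrightarrow\F_2 .
$$

\textbf{Step 1.} Local description of $\theta$.

Let $x\in M$ and choose $g_{x,j}\in\mathfrak a_j$ which generates $\mathfrak a_j$ in the local ring of $V$ at the image of $x$.
That ring is regular, hence factorial.
Since $D_j$ is smooth, $g_{x,j}$ is a unit or a prime element in it.
So each $a_i$ is a unit times a product of integral powers of $g_{x,1},\dots,g_{x,n}$.
Let $N_x\subset M$ be an open neighbourhood of $x$ on which each $g_{x,j}$ is an equation of $D_j$, and on which these units are defined and have constant signs.
On $N_x\setminus D(\R)$, the function $\theta$ depends only on the signs of $g_{x,1},\dots,g_{x,n}$.

By \cite[Theorem 9.2.1]{BCR}, $M$ has a finite semialgebraic triangulation in which all $D_j(\R)$ are subcomplexes.
After subdividing, we may assume that the open star of each simplex is contained in one of the $N_x$.
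For a simplex $\sigma$, let $O_\sigma$ be the open star of its barycentre in the barycentric subdivision.
The sets $O_\sigma$ are open and connected, and they cover $M$.
If $\sigma\neq\tau$ have the same dimension, then $O_\sigma\cap O_\tau=\emptyset$.
Moreover, $O_\sigma$ lies in the open star of $\sigma$, and hence in some $N_x$.
We fix such a point $x$, put $g_{\sigma,j}:=g_{x,j}$ and consider
$$
s_\sigma:=(\epsilon(g_{\sigma,1}),\dots,\epsilon(g_{\sigma,n})):O_\sigma\setminus D(\R)\longrightarrow\F_2^n .
$$

Let $r=\dim\sigma$.
If $O_\sigma$ meets the subcomplex $D_j(\R)$, then $\sigma\subset D_j(\R)$.
The intersection of $i$ of the divisors $D_j$ has dimension at most $n-i$, and so this happens for at most $n-r$ indices $j$.
For all other $j$, the function $g_{\sigma,j}$ has no zero on the connected set $O_\sigma$, and so its sign is constant.
Hence $s_\sigma$ takes values in a face $\Phi_\sigma\subset\F_2^n$ of codimension $r$, and $\theta=\varphi_\sigma\circ s_\sigma$ on $O_\sigma\setminus D(\R)$ for some function $\varphi_\sigma:\Phi_\sigma\to\F_2$.

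We now apply Proposition \ref{prop:lists} to $\varphi_\sigma$.
It gives sets $Z_{\sigma,i}\subset\F_2^n$, each of which is empty or a $J_{r,i}$-face, such that
\begin{align}\label{eq:local}
\theta=\sum_{i=1}^{L_r}\ind_{Z_{\sigma,i}}\circ s_\sigma\qquad\text{on }O_\sigma\setminus D(\R).
\end{align}
Here the subset $J_{r,i}\subset[n]$ depends on $\sigma$ only through its dimension $r$.

\textbf{Step 2.} Gluing.

Shrinking the open cover twice, we find compact sets $C_\sigma\subset B_\sigma\subset O_\sigma$, such that $C_\sigma$ lies in the interior of $B_\sigma$ and the $C_\sigma$ cover $M$.
They are not empty, because the barycentre of $\sigma$ lies in no $O_\tau$ with $\tau\neq\sigma$.
For $0\leq r\leq n$, choose $p_r\in R\setminus\{0\}$ which is positive on the union of the $C_\sigma$ with $\dim\sigma=r$, and negative outside the union of the interiors of the corresponding $B_\sigma$.
The basic sets
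$$
P_r:=\{p_0<0,\dots,p_{r-1}<0,\ p_r>0\},\qquad0\leq r\leq n,
$$
are disjoint, and they cover the complement of $\{p_0\cdots p_n=0\}$ in $M$.
Moreover, $P_r$ is contained in the union of the $B_\sigma$ with $\dim\sigma=r$.

Fix $r$ and $1\leq i\leq L_r$.
The sets $B_\sigma$ with $\dim\sigma=r$ are disjoint.
By Lemma \ref{lem:glue}, applied with $J=J_{r,i}$, there is a basic set $W_{r,i}\subset M$ which agrees with $s_\sigma^{-1}(Z_{\sigma,i})$ on $B_\sigma\setminus D(\R)$ for all these $\sigma$.
From (\ref{eq:local}), we conclude that
\begin{align}\label{eq:global}
\theta=\sum_{r=0}^n\sum_{i=1}^{L_r}\ind_{P_r\cap W_{r,i}}
\end{align}
holds on $M$ outside of $D(\R)\cup\{p_0\cdots p_n=0\}$.

The identity (\ref{eq:global}) involves the signs of finitely many elements of $K^\ast$.
It holds on the real points of a dense open subset of $V$ on which all of them are invertible.
By Theorem \ref{thm:AL}, the same identity holds on $X_K$.
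As each $P_r\cap W_{r,i}$ is basic, we get $\ell(S)\leq L_0+\dots+L_n\leq120\cdot2^n/n$.
\end{proof}

\section{A lower bound}\label{sec:lower}

Since the work of Br\"ocker, lower bounds in this subject have been obtained from the fans of orderings attached to valuations, see \cite{Bro,ABR}.
We use many fans which belong to the same valuation.
The argument applies in all degrees.

\begin{proposition}\label{prop:lower}
Let $K/k$ be a formally real finitely generated extension of transcendence degree $n\geq1$.
Let $d\geq1$ and put $e:=\min(d,n)$.
Then
$$
\lambda_d(K)\geq\frac1e\sum_{j=0}^{e-1}\binom{n-1}j .
$$
In particular, $\lambda_d(K)\geq2^{n-1}/n$ for all $d\geq n$.
\end{proposition}

\begin{proof}
Choose a smooth model $U$ of $K$ with an \'etale morphism $(t_1,\dots,t_n):U\to\A^n_k$.
By Theorem \ref{thm:AL}, $U(\R)$ is not empty, and its image in $\R^n$ is open.
After a translation by a rational vector, we may thus assume that the smooth curve $\{t_1=\dots=t_{n-1}=0\}\subset U$ has a real point.
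Let $Y$ be an irreducible component with a real point and put $F:=k(Y)$.
The functions $t_1,\dots,t_{n-1}$ are regular parameters of the local ring of $U$ at the generic point of $Y$.
They define a valuation $v$ on $K$ with residue field $F$ and value group $\Z^{n-1}$, such that $v(t_1),\dots,v(t_{n-1})$ is the standard basis.

Every $g\in K^\ast$ can be written uniquely as $g=u\cdot t_1^{\gamma_1}\cdots t_{n-1}^{\gamma_{n-1}}$, where $u$ is a unit for $v$.
Let $\overline u\in F^\ast$ be its residue class.
By the Baer--Krull theorem \cite[\S 10.1]{BCR}, for each ordering $Q$ of $F$ and each $x\in\F_2^{n-1}$, there is an ordering $Q^x$ of $K$ with
\begin{align}\label{eq:BK}
\epsilon(g)(Q^x)=\epsilon(\overline u)(Q)+\gamma_1x_1+\dots+\gamma_{n-1}x_{n-1}\qquad\text{for all }g\in K^\ast .
\end{align}
This is an affine function of $x$ whose linear part does not depend on $Q$.

Let $\mathcal P$ be the space of polynomial functions $\F_2^{n-1}\to\F_2$ of degree at most $e-1$.
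Its dimension is $N:=\sum_{j<e}\binom{n-1}j$.
The set $t_n(Y(\R))$ contains an interval.
Inside it, we choose pairwise disjoint open intervals $(b_\varphi,b'_\varphi)$ with rational endpoints, one for each $\varphi\in\mathcal P$.
By Theorem \ref{thm:AL}, there are orderings $Q_\varphi$ of $F$ for which $b_\varphi<t_n<b'_\varphi$.
The element $w_\varphi:=(t_n-b_\varphi)(t_n-b'_\varphi)\in K^\ast$ is then negative at all $Q_\varphi^x$, and positive at all $Q_\psi^x$ with $\psi\neq\varphi$.

For $I=\{i_1<\dots<i_j\}\subset[n-1]$ with $j\leq e-1$, consider the symbol
$$
\alpha_{\varphi,I}:=(w_\varphi,t_{i_1},\dots,t_{i_j},-1,\dots,-1)\in H^d(K,\Z/2).
$$
Let $\alpha$ be the sum of the $\alpha_{\varphi,I}$ over all $\varphi\in\mathcal P$ and all $I$ such that the monomial $x_I$ occurs in $\varphi$.
Then
\begin{align}\label{eq:alpha}
h_d(\alpha)(Q_\varphi^x)=\varphi(x)\qquad\text{for all }\varphi\in\mathcal P\text{ and }x\in\F_2^{n-1}.
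\end{align}

Now let $\beta=(g_1,\dots,g_d)$ be any symbol.
By (\ref{eq:BK}), the function $x\mapsto h_d(\beta)(Q^x)$ is the characteristic function of the solution set of a system of $d$ affine equations in $x$, in which only the constant terms depend on $Q$.
So at most $2^d$ functions occur as $Q$ varies.
Each solution set is either empty or a coset of a fixed subspace of $\F_2^{n-1}$, and so their number is also at most $2^{n-1}+1\leq2^n$.
Altogether, at most $2^e$ functions occur.

If $\alpha$ is a sum of $L$ symbols, it follows that at most $2^{eL}$ functions are of the form $x\mapsto h_d(\alpha)(Q^x)$.
By (\ref{eq:alpha}), there are at least $2^N$ of them.
Hence $L\geq N/e$.
\end{proof}

\section{Proof of main results}

\begin{proof}[Proof of Theorem \ref{thm:main:intro}]
The field $K(\sqrt{-1})$ has cohomological dimension at most $n$ if $k=\R$, and at most $n+2$ if $k=\Q$, see \cite[II.4.2 and II.4.4]{Ser}.
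So Lemma \ref{lem:stable} applies in the degrees under consideration, and the upper bound follows from Proposition \ref{prop:upper}.
The lower bound is Proposition \ref{prop:lower}.
\end{proof}

\begin{remark}
The upper bound in Theorem \ref{thm:main:intro} holds for every extension $K/k$ of transcendence degree $n$, finitely generated or not.
Indeed, every cohomology class is defined over a finitely generated subextension of the same transcendence degree.
If that subextension is not formally real, then its cohomology vanishes in the degrees in question.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:semialgebraic}]
Put $b_0:=1$ and $b_i:=\lfloor120\cdot2^i/i\rfloor$ for $i\geq1$.
We claim that every semialgebraic subset $S$ of a real algebraic set $V\subset\R^N$ of dimension at most $n$ is the symmetric difference of at most $b_0+\dots+b_n$ sets of the form $W\cap V'$, where $W\subset\R^N$ is basic open and $V'\subset V$ is algebraic.
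This is clear for $n=0$, where $S$ itself is algebraic.

Let $n\geq1$.
By induction, we may assume that $V$ has dimension $n$.
Let $V_1,\dots,V_q$ be its irreducible components of that dimension.
Their function fields are formally real.
By Proposition \ref{prop:upper} and Theorem \ref{thm:AL}, $S\cap V_a$ agrees outside a proper algebraic subset of $V_a$ with the symmetric difference of $b_n$ sets
$$
\{f_{a,i,1}>0,\dots,f_{a,i,m}>0\},\qquad1\leq i\leq b_n .
$$
After multiplying by squares and adding trivial inequalities, we may assume that the $f_{a,i,j}$ are polynomials and that $m$ is independent of $a$ and $i$.
Let $z_a$ be a polynomial which vanishes on all $V_b$ with $b\neq a$, but not identically on $V_a$.
Put $f_{i,j}:=\sum_az_a^2f_{a,i,j}$.
Then $S$ agrees with the symmetric difference of the $b_n$ sets $V\cap\{f_{i,1}>0,\dots,f_{i,m}>0\}$ outside an algebraic subset of dimension less than $n$.
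The claim follows by applying the induction hypothesis to the difference.

If $V'=V\cap\{z=0\}$, then $W\cap V'$ is the symmetric difference of the basic open subsets $W\cap V$ and $W\cap V\cap\{z^2>0\}$ of $V$.
Since $\sum_{i=1}^n2^i/i\leq3\cdot2^n/n$, this proves the upper bound.

For the lower bound, let $K$ be the function field of an $n$-dimensional component of $V$.
By Proposition \ref{prop:lower} and Lemma \ref{lem:stable}, there is a constructible subset $S'\subset X_K$ with $\ell(S')\geq2^{n-1}/n$.
We define $S'$ by sign conditions on polynomials, and let $S\subset V$ be defined by the same conditions.
By Theorem \ref{thm:AL}, any presentation of $S$ as the symmetric difference of $L$ basic open sets gives $\ell(S')\leq L$.
This completes the proof.
\end{proof}

\begin{thebibliography}{CEK}

\bibitem[ABV]{ABV}
F.\ Acquistapace, F.\ Broglia and M.P.\ V\'elez, \emph{Basicness of semialgebraic sets}, Geom.\ Dedicata \textbf{78} (1999), 229--240.

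\bibitem[ABR]{ABR}
C.\ Andradas, L.\ Br\"ocker and J.M.\ Ruiz, \emph{Constructible sets in real geometry}, Ergeb.\ Math.\ Grenzgeb.\ (3) \textbf{33}, Springer, 1996.

\bibitem[Ara]{Ara}
J.K.\ Arason, \emph{Primideale im graduierten Wittring und im mod 2 Cohomologiering}, Math.\ Z.\ \textbf{145} (1975), 139--143.

\bibitem[BH]{BH}
K.J.\ Becher and D.W.\ Hoffmann, \emph{Symbol lengths in Milnor $K$-theory}, Homology Homotopy Appl.\ \textbf{6} (2004), 17--31.

\bibitem[BCR]{BCR}
J.\ Bochnak, M.\ Coste and M.-F.\ Roy, \emph{Real algebraic geometry}, Ergeb.\ Math.\ Grenzgeb.\ (3) \textbf{36}, Springer, 1998.

\bibitem[Br\"o]{Bro}
L.\ Br\"ocker, \emph{On basic semialgebraic sets}, Exposition.\ Math.\ \textbf{9} (1991), 289--334.

\bibitem[CEK]{CEK}
J.N.\ Cooper, R.B.\ Ellis and A.B.\ Kahng, \emph{Asymmetric binary covering codes}, J.\ Combin.\ Theory Ser.\ A \textbf{100} (2002), 232--249.

\bibitem[EL]{EL}
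R.\ Elman and T.Y.\ Lam, \emph{Pfister forms and $K$-theory of fields}, J.\ Algebra \textbf{23} (1972), 181--213.

\bibitem[Kah]{Kah}
B.\ Kahn, \emph{Comparison of some field invariants}, J.\ Algebra \textbf{232} (2000), 485--492.

\bibitem[Kra]{Kra}
D.\ Krashen, \emph{Period and index, symbol lengths, and generic splittings in Galois cohomology}, Bull.\ Lond.\ Math.\ Soc.\ \textbf{48} (2016), 985--1000.

\bibitem[Lam]{Lam}
T.Y.\ Lam, \emph{Introduction to quadratic forms over fields}, Grad.\ Stud.\ Math.\ \textbf{67}, Amer.\ Math.\ Soc., 2005.

\bibitem[Lup]{Lup}
O.B.\ Lupanov, \emph{A method of circuit synthesis}, Izv.\ Vyssh.\ Uchebn.\ Zaved.\ Radiofiz.\ \textbf{1} (1958), 120--140.

\bibitem[Mar]{Mar}
M.A.\ Marshall, \emph{Spaces of orderings and abstract real spectra}, Lecture Notes in Math.\ \textbf{1636}, Springer, 1996.

\bibitem[Mat]{Mat}
E.\ Matzri, \emph{Symbol length in the Brauer group of a field}, Trans.\ Amer.\ Math.\ Soc.\ \textbf{368} (2016), 413--427.

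\bibitem[Sal]{Sal}
D.J.\ Saltman, \emph{Finite $u$ invariant and bounds on cohomology symbol lengths}, preprint, 2011.

\bibitem[Sch1]{Sch1}
C.\ Scheiderer, \emph{Stability index of real varieties}, Invent.\ Math.\ \textbf{97} (1989), 467--483.

\bibitem[Sch2]{Sch2}
C.\ Scheiderer, \emph{Real and \'etale cohomology}, Lecture Notes in Math.\ \textbf{1588}, Springer, 1994.

\bibitem[Ser]{Ser}
J.-P.\ Serre, \emph{Galois cohomology}, Springer, 1997.

\bibitem[Sha]{Sha}
C.E.\ Shannon, \emph{The synthesis of two-terminal switching circuits}, Bell System Tech.\ J.\ \textbf{28} (1949), 59--98.

\bibitem[Voe]{Voe}
V.\ Voevodsky, \emph{Motivic cohomology with $\Z/2$-coefficients}, Publ.\ Math.\ Inst.\ Hautes \'Etudes Sci.\ \textbf{98} (2003), 59--104.

\end{thebibliography}

\end{document}
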